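\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Vac}{\mathrm{Vac}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[A Sundaram type bijection for $\OSp(m|2n)$]{A Sundaram type bijection for $\OSp(m|2n)$:\\ vacillating tableaux with arbitrary initial shape, jeu de taquin and evacuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

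\begin{document}

\begin{abstract}
We extend Jagenteufel's Sundaram type bijection from $\SO(2k+1)$ to all orthosymplectic supergroups $\OSp(m|2n)$, whose tensor powers need not be semisimple, and from the empty initial shape to an arbitrary one. Our bijection preserves descents, so it gives the quasi-symmetric expansion of the Frobenius characters of all multiplicity spaces.

It also turns restriction to an interval of steps into jeu de taquin, and reversal into evacuation. For $\SO(2k+1)$ it respects concatenation.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a Sundaram type bijection for every orthosymplectic supergroup $\OSp(m|2n)$. Let $V$ be the defining representation. The indecomposable summands $R(\mu)$ of its tensor powers are indexed by partitions. The bijection is a combinatorial form of the decomposition
\begin{equation}\label{eq:dec}
R(\nu)\otimes V^{\otimes r}=\bigoplus_\mu R(\mu)\otimes U(r,\nu,\mu),\qquad
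U(r,\nu,\mu)=\bigoplus_{\lambda\vdash r}c^\mu_{\nu\lambda}\,S(\lambda),
\end{equation}
where $S(\lambda)$ is a Specht module. We define vacillating tableaux from $\nu$ to $\mu$, which are counted by $\dim U(r,\nu,\mu)$. We map them bijectively to pairs $(Q,L)$, where $Q$ is a standard Young tableau of some shape $\lambda$ and $L$ lies in a set of size $c^\mu_{\nu\lambda}$ (Theorem~\ref{thm:main}). Jagenteufel~\cite{Jag} treats the case $m=2k+1$, $n=0$, $\nu=\emptyset$.

The construction is short. A sequence of partitions is drawn as a planar diagram of strands, which depends on the position of a wall. We move the wall from $-(m-2n)/2$ far to the right and reverse all closed strands at each stop. Then we apply the Robinson--Schensted correspondence. The proof rests on local moves, involving three steps only, which survive each displacement of the wall.

The first bijection of this kind is due to Sundaram~\cite{Sun}, for the symplectic group. Rubey, Sagan and Westbury~\cite{RSW} showed that it preserves descents, and Lee~\cite{Lee} defined crystal operators on the corresponding semistandard objects. For orthogonal groups there are, besides~\cite{Jag}, the insertions of Proctor~\cite{Pro} and Watanabe~\cite{Wat}. The closest recent result is by Lecomte~\cite{Lec}. He obtains from Proctor's insertion a branching bijection for every $\Or(m)$ with initial shape $\emptyset$, and proves that evacuation corresponds to reversal when the final shape is $\emptyset$ or $(1^m)$. Benkart, Shader and Ram~\cite{BSR} give an orthosymplectic insertion, which describes $V^{\otimes r}$ for $|m-2n|>r$. All these results concern semisimple representations. We need no restriction on $m,n,r,\nu$ or $\mu$.

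Our bijection preserves descents, and therefore
\[
\ch\,U(r,\nu,\mu)=\sum_T F_{\Des(T)},
\]
summed over the vacillating tableaux of length $r$ from $\nu$ to $\mu$. Allowing all initial shapes reveals two further properties. The tableau $Q$ of an interval of steps is the rectification of the corresponding part of $Q$, and reversing the steps evacuates $Q$. For $\SO(2k+1)$ we deduce that our bijection has both properties that Jagenteufel conjectured for hers, namely compatibility with evacuation and with concatenation. We do not show that the two bijections coincide.

Several ideas are borrowed. The strand diagrams are a version of the stretched cup diagrams of Brundan and Stroppel~\cite{BS} and of Ehrig and Stroppel~\cite{ES}. Reversing closed strands is modelled on moving through cycles in domino tableaux, as developed by Garfinkle~\cite{Gar} and van Leeuwen~\cite{vL}. The local moves extend Haiman's dual equivalence~\cite{Hai} and contain Assaf's twisted move~\cite{Ass}. Nguyen and Pylyavskyy~\cite{NP} obtained Schur expansions in type $A$ from operators that preserve a Temperley--Lieb diagram. The link with representation theory uses the decomposition numbers of the Brauer algebra~\cite{Mar,CD,CH}.

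\section{Background}

\subsection{Schur--Weyl Duality}\label{sec:SW}

We work over $\mathbb C$ and fix $\delta\in\Z$. Deligne's category $\mathrm{Rep}(\Or_\delta)$ is the additive Karoubi envelope of the Brauer category. We write $V$ for its generating object. Its indecomposable objects $R(\mu)$ are indexed by all partitions. Let $c^\mu_{\nu\lambda}$ be the multiplicity of $R(\mu)$ in $R(\nu)\otimes\mathbb S_\lambda(V)$, where $\mathbb S_\lambda$ is the Schur functor. Then \eqref{eq:dec} holds in this category.

For $\delta=m-2n$ there is a tensor functor to the representations of $\OSp(m|2n)$ that sends $V$ to the defining representation. It sends each $R(\mu)$ to zero or to an indecomposable representation, and the nonzero images are pairwise non-isomorphic~\cite{CH}. Hence it suffices to work in Deligne's category. For $n=0$ the nonzero images are the irreducible representations of $\Or(m)$, indexed by the $\mu$ with $\mu'_1+\mu'_2\le m$.

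The Frobenius character satisfies $\ch\,S(\lambda)=s_\lambda=\sum_{Q\in\SYT(\lambda)}F_{\Des(Q)}$, where $F_D$ is a fundamental quasi-symmetric function. We write $o_\alpha$ for the universal orthogonal characters~\cite{KT}. They form a basis of the ring of symmetric functions, and
\begin{equation}\label{eq:pieri}
h_a\,o_\alpha=\sum_{\kappa,\beta}o_\beta ,
\end{equation}
summed over all $\kappa,\beta$ such that $\kappa/\alpha$ and $\kappa/\beta$ are horizontal strips of total size $a$. This is the Newell--Littlewood rule, combined with $h_a=o_{(a)}+o_{(a-2)}+\cdots$ and the skew Cauchy identity.

\subsection{Standard Young Tableaux}\label{sec:SYT}

An entry $i$ of a standard (skew) tableau is a \emph{descent} if $i+1$ lies in a lower row. If exactly one of $i-1,i$ is a descent, the involution $d_i$ interchanges the outer two of $i-1,i,i+1$ in the reading word. Otherwise $d_i$ does nothing. An \emph{orbit} is always an orbit under all $d_i$. We use the following facts from~\cite{Hai,Sta}.
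\begin{itemize}
\item Rectification preserves descents, commutes with the $d_i$, and maps each orbit bijectively onto some $\SYT(\lambda)$.
\item On tableaux with $r$ entries, $\Des(\ev\,Q)=r-\Des(Q)$ and $\ev\circ d_i=d_{r+1-i}\circ\ev$.
\item A Knuth move interchanges the largest and the smallest of three consecutive non-monotone letters of a word. It fixes the insertion tableau and applies the corresponding $d_i$ to the recording tableau. For a dual Knuth move the roles of the two tableaux are exchanged. Deleting all letters above a bound preserves Knuth equivalence.
\end{itemize}
Let $Y_\lambda\in\SYT(\lambda)$ be the tableau filled row by row.

\begin{lemma}\label{lem:rigid}
Let a set carry involutions $d_2,\dots,d_{r-1}$, and let each of its elements have a descent set. There is at most one map from this set to standard Young tableaux of size $r$ that preserves descents and commutes with all $d_i$.
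\end{lemma}

\begin{proof}
Such a map sends an orbit onto some $\SYT(\lambda)$. The lexicographically largest descent composition in $\SYT(\lambda)$ is $\lambda$, and only $Y_\lambda$ attains it. So $\lambda$ and the preimage of $Y_\lambda$ are determined by the orbit. The $d_i$ then determine all other values.
\end{proof}

\subsection{Paths and their Descents}

We identify a partition $\alpha$ with the set $\{\alpha_i-i:i\ge1\}\subset\Z$ of its \emph{particles}. The other integers, $j-1-\alpha'_j$ for $j\geq 1$, are its \emph{holes}. Adding or removing a box moves a particle to a neighbouring hole. We call such a move a \emph{step}, and a sequence of steps a \emph{path}. The path $T$ read backwards is $T^{\rev}$.

A \emph{chamber} is a number $c\in\frac14+\frac12\Z$. Label the integers by \emph{sites} $1,2,3,\dots$ in order of their distance from $c$. Neighbouring integers then form the \emph{edges}
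\[
e_1=\{1,2\},\qquad e_u=\{u-1,u+1\}\quad(u\ge2).
\]
A step along $e_u$ has the \emph{letter} $u$ if the particle moves to the larger site, and $-u$ otherwise. We often write a path as its sequence of letters.

A set of particles becomes a word $x=x_1x_2\cdots$, with $x_y=1$ if site $y$ is occupied and $x_y=0$ otherwise. We put $x_0=x_1$. In the proofs we allow as \emph{states} of a path all words that are not eventually constant. A \emph{block} is a maximal interval on which $x_0x_1x_2\cdots$ is constant.

An \emph{excursion} is a step followed by its inverse. There is an excursion along $e_u$ if and only if $x_{u-1}\ne x_{u+1}$, that is, if and only if $u$ is an end of a block of length at least two. The \emph{first excursion} of $x$ is the one at the right end of the block containing $0$.

\begin{definition}
Let $T$ have letters $p_1,\dots,p_r$. Then $i$ is a \emph{descent} of $T$ if $p_i>p_{i+1}$ and the steps $i,i+1$ do not form a first excursion. The set of descents is $\Des_c(T)$. We write $\Des(T)$ for $c=-\delta/2+1/4$.
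\end{definition}

Note that $\Des_c(T^\rev)=r-\Des_c(T)$.

\subsection{Strands}

A \emph{wall} is a number $w\in\frac12\Z$. A \emph{cell} is a pair $\{z,2w-z\}$ of distinct integers. If $w\in\Z$, we call $w$ the \emph{centre}. The centre and the cells are the \emph{positions}. We draw them from left to right in order of their distance from $w$, with the wall as the left border and the centre on the wall.

A cell is \emph{empty}, \emph{single} or \emph{full} if it contains $0$, $1$ or $2$ particles. A single cell has \emph{colour} $+$ if its particle is larger than $w$, and $-$ otherwise. The \emph{points} of a state are its single cells, together with the centre if this is a hole. The centre has no colour.

To draw the \emph{diagram} of a path, put the points of its successive states on horizontal lines, from bottom to top.
\begin{itemize}
\item If a step goes from one position to a neighbouring one, each of these two positions is a point either before or after the step, but not both. Join the two points.
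\item If a step stays in the first cell, which requires $w\notin\Z$, join its point before the step to its point after the step by a curve touching the wall.
\item Continue all other points vertically.
\end{itemize}
The result consists of disjoint curves, the \emph{strands}. Each is \emph{closed} or \emph{open}, and each step lies on exactly one strand.

Suppose that a step between two positions takes place on the side $\epsilon\in\{+,-\}$ of $w$. A cell that the particle leaves has colour $\epsilon$ before or $-\epsilon$ after the step. A cell that it enters has colour $-\epsilon$ before or $\epsilon$ after the step. This has two consequences.

First, orient the strands upwards at points of colour $+$ and downwards at points of colour $-$. This \emph{orientation is consistent away from the wall}. Second, we may \emph{flip} any strand, that is, reflect all its steps in $w$ and reverse the colours of all its points. The result is a path with the same diagram.

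\begin{definition}
The involution $\Phi_w$ flips all closed strands of a path. It keeps the two end states.
\end{definition}

\subsection{Vacillating Tableaux}

Let $w=-\delta/2$. The \emph{arcs} of a partition $\nu$ are defined in two stages. First match its coloured points as brackets, with $-$ opening and $+$ closing. Then list the centre, if it is a point, and the unmatched points of colour $+$. Join the first of these to the second, the third to the fourth, and so on.

Let $\mathcal O(\nu)$ be the set of partitions obtained from $\nu$ by reversing the colours on any set of arcs. All its elements except $\nu$ have fewer boxes than $\nu$.

\begin{theorem}[\cite{Mar,CD}, {\cite[Sections 4 and 5]{CH}}]\label{thm:lift}
There is a ring isomorphism from the split Grothendieck ring of $\mathrm{Rep}(\Or_\delta)$ to the ring of symmetric functions with
\[
\mathbb S_\lambda(V)\mapsto s_\lambda,\qquad R(\nu)\mapsto\sum_{\alpha\in\mathcal O(\nu)}o_\alpha .
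\]
\end{theorem}

This is the lifting map of~\cite{CH}, where $+$, $-$ and an unoccupied centre are written $\wedge$, $\vee$ and $\Diamond$. The idempotent that defines $\mathbb S_\lambda(V)$ does not depend on $\delta$, so it is its own lift.

Let $T$ be a path that starts at an element of $\mathcal O(\nu)$. Below its diagram draw the arcs of $\nu$, and continue the other points of $\nu$ downwards as rays. Let the arcs of the second stage touch the wall, and also a ray whose point has colour $+$. This can be done without crossings, and the orientation stays consistent away from the wall. A \emph{top arc} is a strand of this extended diagram with both ends on the top line.

\begin{definition}
A \emph{vacillating tableau from $\nu$ to $\mu$} is a path from an element of $\mathcal O(\nu)$ to $\mu$ such that the right end of every top arc has colour $+$. The set of those of length $r$ is $\Vac_r(\nu,\mu)$.
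\end{definition}

Section~\ref{sec:SO} shows that this extends the usual notion for $\SO(2k+1)$, together with Jagenteufel's descent set.

\section{The Bijection for $\OSp(m|2n)$}

\subsection{Formulation of the Bijection}

We need Sundaram's bijection between paths of length $N$ from $\emptyset$ to $\emptyset$ and perfect matchings of $\{1,\dots,N\}$, see~\cite{Sun,RSW}. Start with the empty tableau $S_0$. If step $k$ adds a box, write $k$ into it. If step $k$ removes a box, apply inverse row insertion at this box and match $k$ with the ejected number. Call the result $S_k$.

We regard the matching as an involution $M$. Running the procedure backwards shows that $S_k$ is the insertion tableau of the word
\[
W_k=M(N)M(N-1)\cdots M(k+1)\quad\text{with all letters larger than $k$ deleted.}
\]

\begin{definition}\label{def:bij}
Let $T$ be a path of length $r$ from a partition $\alpha$ to a partition $\beta$.
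\begin{enumerate}
\item Apply $\Phi_w$ for all walls $w$ with $-\delta/2<w\le\alpha_1+r$, in increasing order.
\item Prepend a fixed path of length $|\alpha|$ from $\emptyset$ to $\alpha$, and append a fixed path of length $|\beta|$ from $\beta$ to $\emptyset$. Let $M$ be the matching of the result.
\item Let $\tilde Q$ be the insertion tableau of $M(N)\cdots M(1)$, and let $Z$ be its skew subtableau with entries $|\alpha|+1,\dots,|\alpha|+r$.
\end{enumerate}
Then $Q(T)$ is the rectification of $Z$, with entries renumbered from $1$. Let $\lambda$ be its shape. The orbit of $Z$ contains a unique tableau that rectifies to $Y_\lambda$, which is a standardized Littlewood--Richardson tableau. Put it in the place of $Z$ and undo (3), (2) and (1). The resulting path is $L(T)$.

The set $\LR_\lambda(\nu,\mu)$ of \emph{orthosymplectic Littlewood--Richardson tableaux} consists of the vacillating tableaux $L$ from $\nu$ to $\mu$ with $Q(L)=Y_\lambda$.
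\end{definition}

\begin{theorem}\label{thm:main}
Let $\delta\in\Z$, let $r\ge0$, and let $\nu,\mu$ be arbitrary partitions.
\begin{enumerate}
\item The map $T\mapsto(Q(T),L(T))$ is a well-defined bijection
\[
\Vac_r(\nu,\mu)\longrightarrow\bigsqcup_{\lambda\vdash r}\SYT(\lambda)\times\LR_\lambda(\nu,\mu),
\]
and $\Des(T)=\Des(Q(T))$.
\item We have $\ch\,U(r,\nu,\mu)=\sum_{T\in\Vac_r(\nu,\mu)}F_{\Des(T)}$ and $|\LR_\lambda(\nu,\mu)|=c^\mu_{\nu\lambda}$.
\item If $T'$ consists of the steps $a+1,\dots,b$ of a path $T$, then $Q(T')$ is the rectification of the entries $a+1,\dots,b$ of $Q(T)$.
\item For every path $T$ we have $Q(T^\rev)=\ev\,Q(T)$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proofs}. It uses the local moves of Section~\ref{sec:local} and their invariance, shown in Section~\ref{sec:wall}.

\subsection{Examples explaining the Bijection}

\begin{example}
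Let $\delta=5$. The first line below is the vacillating tableau with highest weight word $1,1,2,2,-2,-2,2,-2,-1,-1$. Only three walls have closed strands.
\[
\begin{array}{l|ccccccccccc}
T&\emptyset&1&2&21&22&21&2&21&2&1&\emptyset\\ \hline
\text{after }\Phi_{-1}&\emptyset&1&2&21&2&21&22&21&2&1&\emptyset\\
\text{after }\Phi_{-1/2}&\emptyset&1&2&1&2&1&\emptyset&1&2&1&\emptyset\\
\text{after }\Phi_{0}&\emptyset&1&\emptyset&1&\emptyset&1&2&1&\emptyset&1&\emptyset
\end{array}
\]
The matching is $\{1,2\},\{3,4\},\{5,8\},\{6,7\},\{9,10\}$. Hence $Q(T)$ has the rows $1\,2\,7\,8$, $3\,4$, $5\,6$ and $9\,10$. This pair also occurs among the examples in~\cite{Jag}.
\end{example}

\begin{example}
Let $\delta=0$, as for $\OSp(2|2)$. Three of the six paths of length $4$ from $\emptyset$ to $(2)$ are vacillating tableaux.
\[
\begin{array}{l|l|l|l}
T&\text{letters}&\Des(T)&Q(T)\\ \hline
\emptyset,1,2,1,2&-2,1,-1,1&\emptyset&1234\\
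\emptyset,1,\emptyset,1,2&-2,2,-2,1&\{2\}&12/34\\
\emptyset,1,11,1,2&-2,-4,4,1&\{1,3\}&13/24
\end{array}
\]
Thus $\ch\,U(4,\emptyset,(2))=s_{4}+s_{22}$. Moreover $\mathcal O((2))=\{(2),\emptyset\}$, and the steps $(2)\to(1)$ and $\emptyset\to(1)$ both lie in $\Vac_1((2),(1))$. So $R((1))$ occurs twice in $R((2))\otimes V$.
\end{example}

\section{Local Moves}\label{sec:local}

In this section the chamber is fixed.

\begin{definition}
If the two steps of a path of length two use disjoint edges, its \emph{switch} is obtained by interchanging them. An excursion that is not the first one lies at one end of a block $[s,t]$ with $2\le s<t$. Its \emph{switch} is the excursion at the other end. No other path has a switch.
\end{definition}

A switch keeps the end states. It also creates or removes the descent, since exactly one of the excursions at $s$ and $t$ begins with a positive letter.

For a path of length three we record at $1$ and $2$ a descent by $D$ and a non-descent by $A$. The types $AD$ and $DA$ are \emph{opposite}.

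\begin{lemma}\label{lem:d}
Let $T$ have type $AD$ or $DA$. At most one switch of two consecutive steps gives a path of the opposite type. There is no such switch exactly if $T$ or $T^\rev$ belongs to one of the following pairs. The two paths of a pair have opposite types and the same end states.
\begin{enumerate}
\item[(a)] For $y\ge2$, the pair $(y+1,y,y+2)$, $(y,y+2,y+1)$ and the pair $(y+1,y+2,y)$, $(y+2,y,y+1)$.
\item[(b)] Let $y\ge2$. Let the initial state satisfy $x_1=\dots=x_{y-1}=1$, and also $x_2=1$ if $y=2$. One path is the step $y$ followed by the first excursion. The other is $(y-1,y,1-y)$ if $x_y=0$. If $x_y=1$ it is $(y,t,-t)$, where $[y,t]$ is a block after the step $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: the three edges are different.} Let $p<q<p'$ be the letters. The steps $p$ and $p'$ are consecutive, and the only interchange that gives the opposite type is theirs. It is possible unless their edges share a site.

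In that case one of them enters this site and the other leaves it. So either they have the same sign and $p'=p+2$, or $\{p,p'\}$ is $\{-1,2\}$ or $\{-2,1\}$. In the latter cases $q$ would use $e_1$ again. The letters cannot be $1,2,3$, because then site $1$ is left twice and never entered. Likewise they cannot be $-3,-2,-1$. What remains is (a) and its reversal, and there the edge of $q$ is disjoint from the other two.

\emph{Case 2: an edge is repeated.} Then the net effect is a single step. After reversal we may assume that it has a letter $y>0$ and leads from $x$ to $x'$. No block of $x$ or $x'$ contains both $y-1$ and $y+1$.

The path $(y,-y,y)$ has type $DA$, unless $x_1=\dots=x_y=1$, when it has type $AA$. The other possible paths and their types are as follows, where $u>0$ and ``first'' refers to the excursion.
\[
\begin{array}{l|l|l}
&u<y&u>y\\ \hline
(y,-u,u)&DA&DA\\
(y,u,-u)&DD,\text{ but }DA\text{ if first}&AD\\
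(-u,u,y)&AA&AD\\
(u,-u,y)&DA,\text{ but }AA\text{ if first}&DA\\
(-u,y,u)&AD&AA\\
(u,y,-u)&AD&DD
\end{array}
\]
In the last two rows $e_u$ and $e_y$ are disjoint. We go through the paths of type $AD$.
\begin{enumerate}
\item[(i)] For $(-u,y,u)$, only the switch to $(y,-u,u)$ gives type $DA$.
\item[(ii)] For $(u,y,-u)$ we have $u\le y-3$ or $u=y-1$. If $u\le y-3$, the excursion $(u,-u)$ is first in both of $x,x'$ or in neither. Accordingly only $(y,u,-u)$ or only $(u,-u,y)$ has type $DA$. If $u=y-1$, the excursion is not first in $x'$. So only $(u,-u,y)$ can have type $DA$, and it does unless $x_1=\dots=x_{y-1}=1$. This exception is listed in (b).
\item[(iii)] For $(y,u,-u)$ and $(-u,u,y)$ with $u>y$, an interchange gives $DD$ or $AA$. The other end of the block of the excursion is at least $y$. So switching the excursion gives type $DA$, unless the result is $(y,-y,y)$ and $x_1=\dots=x_y=1$. This exception is listed in (b).
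\end{enumerate}

Conversely, consider a path of type $DA$. A block $[y,t]$ with $t>y$ consists of zeros in $x$ and of ones in $x'$, so the excursion at $t$ gives type $AD$. Hence a path of type $DA$ with $u>y$ arises exactly once in (iii). If $(y,-y,y)$ has type $DA$, then $y\ge2$ and exactly one of $x,x'$ has such a block. So this path also arises once.

If $u<y$ and $e_u\cap e_y=\emptyset$, the path arises exactly once in (i) or (ii). If $u<y$ and the edges meet, then $u=y-2$ or $(u,y)=(1,2)$. The only paths of type $DA$ are then $(y,y-2,2-y)$ with a first excursion, and $(2,-1,1)$. These are the remaining paths in (b).
\end{proof}

\begin{definition}
For $T$ of type $AD$ or $DA$, let $d(T)$ be the path of opposite type given by Lemma~\ref{lem:d}. For the other types put $d(T)=T$. On a longer path, $d_i$ applies $d$ to the steps $i-1,i,i+1$.
\end{definition}

The map $d$ is an involution that keeps the end states and commutes with reversal.

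\section{Crossing a Wall}\label{sec:wall}

Fix a wall $w$ and one of the chambers $w\pm1/4$. We consider states in which all but finitely many cells are single.

If $w\notin\Z$, the cells are $\{1,2\},\{3,4\},\dots$ in terms of sites. If $w\in\Z$, site $1$ is the centre and the cells are $\{2,3\},\{4,5\},\dots$. The two edges between two neighbouring positions have the form $e_u,e_{u+1}$, and we call them a \emph{link}. A flip moves a step to the other edge of its link and keeps its sign. The only edge in no link is $e_1$ for $w\notin\Z$. There a flip exchanges the letters $1$ and $-1$.

\begin{lemma}\label{lem:des}
Flipping open strands does not change the descent set.
\end{lemma}

\begin{proof}
An open strand meets any two consecutive steps in open strands of their own diagram. So we may assume that there are two steps.

Flips do not change which letter is larger, with two possible exceptions. If the steps have the same link and the same sign, they move both particles of a cell and form a closed strand, which is not flipped. If $w\notin\Z$ and both use $e_1$, there is no descent before or after the flip.

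It remains to consider a first excursion $(u,-u)$ with $u>0$ on a link. All positions up to the inner one of this link are completely occupied. If the outer cell is empty, the two steps form a closed strand. If it is single, they lie on the same strand. After any flips they still form the excursion into the only hole of this cell, which is again the first one.
\end{proof}

Let $f$ be a map that keeps end states, defined on a set of paths that is closed under flipping open strands. We say that $f$ \emph{respects the wall} if
\begin{itemize}
\item the open strands of $T$ and of $f(T)$ join the same pairs of ends, and
\item $f$ commutes with flipping any set of open strands, where strands are identified by their ends.
\end{itemize}
Applying such a map to some consecutive steps of a longer path again respects the wall. Indeed, an open strand of the longer path meets these steps in open strands of their diagram.

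The next lemma lets us verify this property without comparing diagrams.

\begin{lemma}\label{lem:cube}
Let $\mathcal A$ and $\mathcal A'$ be sets of paths, each closed under flipping open strands. Suppose that each contains at most one path with given end states, and that the same pairs of end states occur in both. Suppose also that, once the number of particles in every position of both end states is fixed, all steps are confined to finitely many positions. Then the bijection $\mathcal A\to\mathcal A'$ that keeps end states respects the wall.
\end{lemma}

\begin{proof}
Fix these numbers of particles, an initial segment of positions that contains all steps, and the colours outside this segment. Outside it all strands are vertical. List the ends inside it, first the top ends from left to right and then the bottom ends from right to left. Give a top end its colour as a \emph{sign}, and a bottom end the opposite of its colour. A centre has no sign and can only come first or last.

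The strands define a noncrossing matching of this list. A strand with two equal signs touches the wall, by the orientation rule. Hence its pair of ends is not nested in another pair. The same is true for a pair that contains a centre.

Call the set of sign sequences obtained from one path by flipping open strands a \emph{cube}. Order sign sequences lexicographically from the right, with $-<+$. In the largest element of a cube, the last signed end of every strand has sign $+$. This element determines the matching. Namely, the pairs $(-,+)$ are found by bracket matching, and the other ends are joined consecutively, since their pairs are not nested. So it also determines the cube.

It follows that a finite set of sign sequences has at most one partition into cubes: its largest element determines one cube, which we remove before repeating the argument. Now $\mathcal A$ and $\mathcal A'$ partition the same set into cubes. Thus corresponding paths have the same matching. Flipping corresponding strands produces paths with equal end states, and these correspond again.
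\end{proof}

We call two kinds of switches \emph{bad}. The first interchanges steps of the same sign on neighbouring links. The second occurs for $w\in\Z$ and $x_1=0$, and switches the excursions of a block $[2,t]$. All other switches are \emph{good}.

\begin{lemma}\label{lem:good}
The paths of length two that have a good switch form a set closed under flipping open strands. On this set the switch respects the wall.
\end{lemma}

\begin{proof}
We distinguish five classes, each closed under these flips.

If the steps involve disjoint sets of positions, the claim is clear. If they have the same link and the same sign, they form a closed strand, and the switch flips it.

Suppose that they have opposite signs and lie on two given neighbouring links. Then both enter or both leave the common cell, so their edges are disjoint. The end states determine the two steps. Lemma~\ref{lem:cube} applies, with $\mathcal A$ consisting of the paths with a descent and $\mathcal A'$ of those without.

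Suppose that they have opposite signs and lie on a given link between two single cells. These cells read $10\,01$ or $01\,10$. For given end states there is one such path beginning with a positive letter and one beginning with a negative letter. They are switches of each other: they are the excursions of the middle block if the end states agree, and they differ by an interchange otherwise. Again Lemma~\ref{lem:cube} applies.

Every remaining path with a good switch is an excursion at an end of a block that contains a whole cell. Let $C$ be the run of whole cells in this block. The two excursions of the block use the links immediately before and after $C$. Consider the position on the other side of such a link.
\begin{itemize}
\item If it is a single cell, the link carries exactly one excursion, whatever the colour. This excursion lies at the end of the block containing $C$, and it only bends the strand of the single cell.
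\item If it is a cell that is not single, or an occupied centre, the excursion is a closed strand. The end of the block does not depend on any colour.
\item It is not an unoccupied centre, since the switch is good.
\end{itemize}
So both excursions join every bottom point to the top point above it, and flipping open strands gives again the two excursions of the block containing $C$.
\end{proof}

\begin{proposition}\label{prop:respect}
Each $d_i$ respects the wall.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:des} it suffices to treat $d$ on paths of type $AD$ or $DA$. Let $\mathcal G$ be the set of those on which $d$ acts by a good switch. By Lemmas~\ref{lem:d}, \ref{lem:des} and~\ref{lem:good}, it is closed under flipping open strands and $d$ respects the wall on it. The complement $\mathcal R$ of $\mathcal G$ is therefore closed under these flips and under $d$. We claim that for given end states $\mathcal R$ contains at most one pair $\{T,d(T)\}$.

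In Case~1 of Lemma~\ref{lem:d}, the end states determine the letters $p<q<p'$, and also the order of any two steps whose edges meet. So in (a) there is only one pair. If the interchange of $p$ and $p'$ is bad, then $q$ lies on the link of one of them and its edge meets the edge of the other. This decides whether $q$ comes first or last, and again there is only one pair.

In Case~2 assume $y>0$. A pair in $\mathcal R$ is of one of three kinds:
\begin{itemize}
\item it is listed in (b), so that $y\ge2$ and $x_1=\dots=x_{y-1}=1$;
\item it is $(u,y,-u)$, $(y,u,-u)$, where $(u,-u)$ is the first excursion of $x$ and $u\le y-3$;
\item it comes from a block $[2,t]$ of $x'$, and $y=1$.
\end{itemize}
For the last item, note that the blocks used in (iii) begin at $y$ or later. Moreover $x_1=1$ if $y\le2$, and for $y=2$ a block $[2,t]$ of $x'$ leads to (b). The three kinds exclude each other, and each gives one pair. This proves the claim.

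Finally, suppose that the $K$th and all later cells are single in both end states. A path in $\mathcal R$ then stays within the first $K$ cells. Indeed, in Case~1 its steps have equal signs, so the outermost cell they touch changes its number of particles. In Case~2 the same holds for the step $y$. The other edge is then smaller than $y$ or lies at the end of the block containing $y+1$, and this block cannot contain the whole $K$th cell.

Thus Lemma~\ref{lem:cube} applies to the paths of types $AD$ and $DA$ in $\mathcal R$.
\end{proof}

\begin{theorem}\label{thm:cross}
The map $\Phi_w$ carries the descents and the moves $d_i$ of the chamber $w-1/4$ to those of the chamber $w+1/4$.
\end{theorem}

\begin{proof}
We obtain $\Phi_w$ by first flipping all open strands and then flipping all strands. The first operation preserves the descents and commutes with the $d_i$ of the chamber $w-1/4$, by Lemma~\ref{lem:des} and Proposition~\ref{prop:respect}. The second is the reflection in $w$. A path in the chamber $w-1/4$ and its reflection in the chamber $w+1/4$ have the same words and the same letters.
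\end{proof}

\section{Properties and Proofs for the Bijection}\label{sec:proofs}

\subsection{The Stable Chambers}

Consider a path of partitions. A chamber $c$ is \emph{stable} if $c>z+1$ for all integers $z$ occupied during the path. In such a chamber, adding steps have negative letters that increase with the content of the box. Removing steps have positive letters that decrease with the content. The first excursion adds and removes a box in the first row. The switch of ``remove and add a box in row $j$'' is ``add and remove a box in row $j+1$''. So descents and moves are the same in all stable chambers.

\begin{lemma}\label{lem:stable}
For a path $T$ from $\emptyset$ to $\emptyset$ with matching $M$, let $\tilde Q(T)$ be the insertion tableau of $M(N)\cdots M(1)$. The map $\tilde Q$ is injective, preserves stable descents and commutes with the stable moves $d_i$.
\end{lemma}

\begin{proof}
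The transpose of $\tilde Q(T)$ is the insertion tableau of the involution $M$, and this determines $M$.

The entry $k$ is a descent of $\tilde Q(T)$ if and only if $M(k)<M(k+1)$. This inequality fails if step $k$ adds and step $k+1$ removes, and it holds in the opposite case. If both steps add, it says that $k+1$ precedes $k$ in $W_{k+1}$, so that $k+1$ lies in a lower row of $S_{k+1}$ than $k$. If both remove, then $W_{k-1}=W_{k+1}M(k+1)M(k)$. By the row bumping lemma the inequality then says that step $k$ removes the lower of the two boxes. In every case it holds exactly if $k$ is a descent of $T$.

Now let exactly one of $i-1,i$ be a descent, and put $I=\{i-1,i,i+1\}$. Apply to $M(N)\cdots M(1)$ the Knuth move at the indices in $I$, and then the dual Knuth move on the letters in $I$. This applies $d_i$ to $\tilde Q(T)$. The new word belongs to the matching $sMs$, for a transposition $s=(k,k+1)$ inside $I$, as we now check.

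If $M(I)\cap I=\emptyset$, both moves are given by the transposition of the two indices at which $M|_I$ is largest and smallest. Otherwise write $1,2,3$ for the elements of $I$ and $z$ for the value of $M|_I$ outside $I$. For large $z$ the two moves exchange the value sequences $(2,1,z)$ and $(3,z,1)$, and $s=(2,3)$. For small $z$ they exchange $(z,3,2)$ and $(3,z,1)$, and $s=(1,2)$.

Let $T'$ be the path of $sMs$. We show that it arises from $T$ by a switch within $I$.
\begin{itemize}
\item Suppose that all three steps add. For $j\le i-2$ the word $W_j$ is unchanged. For $j\ge i+1$ it is a prefix of the word formed by all letters $\le j$, whose prefixes keep their shapes under the dual Knuth move. The tableau $S_{i+1}$ changes by $d_i$, so two steps are interchanged.
\item Suppose that all three steps remove. For $j\ge i+1$ the word $W_j$ is unchanged, and for $j\le i-2$ its Knuth class is unchanged. The last three letters of $W_{i-2}$ undergo a Knuth move. So two of the last three entries of its recording tableau are interchanged, and hence two steps of $T$.
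\item Otherwise $s$ exchanges an adding and a removing step that are not matched to each other. For $j\ne k$, the word $W_j$ changes only by an order preserving renaming. By symmetry between $T$ and $T'$, let step $k$ of $T$ be the removing one. Then $S_{k-1}$ arises by inserting $M(k)$ into $S_k$, and the $k$th shape of $T'$ by inserting $M(k)$ into $S_{k+1}$. If the box of $k+1$ differs from the new box of $S_{k-1}$, the two steps are interchanged. If the boxes agree, $k+1$ is bumped into the next row, which is the switch of the excursion.
\end{itemize}
By the statement on descents, $T'$ has the opposite type on $I$. Thus $T'=d_iT$ by Lemma~\ref{lem:d}.
\end{proof}

\subsection{Bijectivity, Jeu de Taquin and Evacuation}

From now on $d_i$ refers to the chamber $-\delta/2+1/4$.

\begin{proposition}\label{prop:Q}
The map $Q$ preserves descents, commutes with all $d_i$, and maps every orbit of paths bijectively onto some $\SYT(\lambda)$. Moreover $L(T)$ is the unique path in the orbit of $T$ that is mapped to $Y_\lambda$.
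\end{proposition}

\begin{proof}
A path of length $r$ from $\alpha$ occupies only integers less than $\alpha_1+r$. So by Theorem~\ref{thm:cross}, part (1) of Definition~\ref{def:bij} carries descents and moves to those of a stable chamber. By Lemma~\ref{lem:stable} the orbit of $T$ is then mapped bijectively onto the orbit of $Z$, while the rest of $\tilde Q$ stays fixed. Rectification has the required properties by Section~\ref{sec:SYT}.
\end{proof}

By Lemma~\ref{lem:rigid}, the first two properties characterize $Q$. In particular $Q$ and $L$ do not depend on the fixed paths in Definition~\ref{def:bij}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), (3) and (4)]
By Proposition~\ref{prop:respect}, the $d_i$ keep the end states and the way in which the strands join the ends. So they keep the top arcs, and $\Vac_r(\nu,\mu)$ is a union of orbits. Now (1) follows from Proposition~\ref{prop:Q}.

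For (3), fix the steps of $T$ outside the interval and let $T'$ vary. Both tableaux in question have the descents of $T'$ and commute with the moves of $T'$. They agree by Lemma~\ref{lem:rigid}. For (4), apply the same lemma to the maps $Q$ and $T\mapsto\ev\,Q(T^\rev)$.
\end{proof}

\subsection{The Frobenius Character}

\begin{lemma}\label{lem:top}
The top arcs of a vacillating tableau from $\nu$ to $\mu$ join the same pairs of points as the arcs of $\mu$.
\end{lemma}

\begin{proof}
Every point of $\mu$ lies on a top arc or on a strand that ends in a ray. Call the latter a \emph{through strand}.

A top arc that does not have colours $(-,+)$ has colours $(+,+)$ or begins at the centre, so it meets the wall. Hence it is not nested in another top arc, and it lies to the left of all through strands. A through strand whose top point does not have colour $-$ also meets the wall, so it is the leftmost one. No top arc encloses a through strand.

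Therefore bracket matching finds exactly the top arcs with colours $(-,+)$. The other top arcs join the remaining points consecutively, as in the second stage of the definition of arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
In a stable chamber, a path without descents adds a horizontal strip and then removes one. Let $a_1,a_2,\dots$ have sum $r$. By \eqref{eq:pieri}, the coefficient of $o_\beta$ in $o_\alpha h_{a_1}h_{a_2}\cdots$ counts the paths from $\alpha$ to $\beta$ whose stable descents are among the partial sums of the $a_i$. Comparing coefficients of monomials and using Theorem~\ref{thm:cross}, we get
\begin{equation}\label{eq:all}
\sum_{T:\alpha\to\beta}F_{\Des(T)}=\sum_{\lambda\vdash r}\big([o_\beta]\,o_\alpha s_\lambda\big)\,s_\lambda .
\end{equation}

Take a path from an element of $\mathcal O(\nu)$ to $\beta$, and flip those top arcs whose right end has colour $-$. This flips some open strands of the path and reverses the colours on some arcs of $\nu$. The result lies in some $\Vac_r(\nu,\mu)$ and has the same descents, by Lemma~\ref{lem:des}. By Lemma~\ref{lem:top} we have $\beta\in\mathcal O(\mu)$, and every element of $\Vac_r(\nu,\mu)$ with $\beta\in\mathcal O(\mu)$ arises exactly once.

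Sum \eqref{eq:all} over $\alpha\in\mathcal O(\nu)$ and apply Theorem~\ref{thm:lift} to $R(\nu)\otimes\mathbb S_\lambda(V)$. For every $\beta$ this gives
\[
\sum_{\mu:\,\beta\in\mathcal O(\mu)}\ \sum_{T\in\Vac_r(\nu,\mu)}F_{\Des(T)}
=\sum_{\mu:\,\beta\in\mathcal O(\mu)}\ \sum_{\lambda\vdash r}c^\mu_{\nu\lambda}s_\lambda .
\]
Only partitions with $|\mu|\le|\nu|+r$ contribute, and the system is unitriangular with respect to size. So the inner sums agree for each $\mu$, which is the formula for $\ch\,U(r,\nu,\mu)$. By part (1), the left inner sum equals $\sum_\lambda|\LR_\lambda(\nu,\mu)|\,s_\lambda$.
\end{proof}

\section{Results for $\SO(2k+1)$}\label{sec:SO}

An \emph{$\Or(m)$-path} is a path all of whose partitions satisfy $\alpha'_1+\alpha'_2\le m$.

\begin{lemma}\label{lem:Om}
Let $m\geq1$.
\begin{enumerate}
\item For a wall $w\le-m/2$, all strands of an $\Or(m)$-path run monotonically from bottom to top.
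\item Let $\delta=m$, and let $\nu$ and $\mu$ satisfy the inequality above. Then $\Vac_r(\nu,\mu)$ is the set of $\Or(m)$-paths of length $r$ from $\nu$ to $\mu$.
\item The tableau $Q$ of an $\Or(m)$-path is the same for all $\delta\ge m$, and it has at most $m$ rows.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of any two holes is at least $1-\alpha'_1-\alpha'_2>2w$. So there is no empty cell, and for $w=-m/2$ there is no arc. A step that creates two points needs an empty cell before it, and a step that destroys two points leaves one. This proves (1).

It follows that $\Or(m)$-paths have no top arcs, so they are vacillating tableaux. They count the multiplicity of $V(\mu)$ in $V(\nu)\otimes V^{\otimes r}$ for $\Or(m)$, see~\cite{Pro,Oka}. So does $\Vac_r(\nu,\mu)$, by Theorem~\ref{thm:main}(2). This proves (2).

By (1), the maps $\Phi_w$ with $w\le-m/2$ fix the path. Finally $\mathbb S_\lambda(\mathbb C^m)=0$ if $\lambda$ has more than $m$ rows, so (3) follows from Theorem~\ref{thm:main}(2).
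\end{proof}

Let $\delta=m=2k+1$. The \emph{associate} of $\alpha$ has first column $m-\alpha'_1$ and the same other columns. In an $\Or(m)$-path, replace each partition with more than $k$ rows by its associate. This gives a vacillating tableau in the sense of~\cite{Jag}, except that we allow any initial shape. We call it an \emph{$\SO(m)$-tableau}. Each $\SO(m)$-tableau has two lifts, which are associates of each other, and at most one of them starts at $\emptyset$.

Taking the associate reflects the leftmost hole in $-m/2$, and this hole lies in the first single cell. So the two lifts differ by flipping the leftmost strand. By Lemma~\ref{lem:des} and Proposition~\ref{prop:respect} they have the same descents and corresponding moves. By Lemma~\ref{lem:rigid} they have the same $Q$. Thus $\Des$, $d_i$ and $Q$ are defined on $\SO(m)$-tableaux.

A step away from the wall adds a box to the $\SO(m)$-tableau, and the content of this box increases with the link. A step towards the wall removes a box, and a step inside the first cell is the letter $0$ of~\cite{Jag}. As there are no empty cells, consecutive steps never have the same link and sign.

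Hence $p_i>p_{i+1}$ means that the corresponding letters of the highest weight word increase strictly in the order $1,\dots,k,0,-k,\dots,-1$, except possibly for the pair $0,0$. The first excursions are $0,0$ and the pairs $j,-j$ for which row $j$ was empty. So our descents are those of~\cite{Jag}.

The \emph{concatenation} of two standard Young tableaux appends the rows of the second, with entries shifted, to the rows of the first. An $\SO(m)$-tableau is \emph{closed} if it starts and ends at $\emptyset$.

\begin{theorem}
For $\SO(2k+1)$ the bijection of Theorem~\ref{thm:main} preserves Jagenteufel's descent set. For arbitrary initial and final shapes it turns reversal into evacuation. If $T_1$ and $T_2$ are closed, then $Q(T_1T_2)$ is the concatenation of $Q(T_1)$ and $Q(T_2)$.
\end{theorem}

\begin{proof}
Only the last statement is left. We use the following closed $\SO(m)$-tableaux, which we call \emph{pieces}. For $h<m$, the piece of height $h$ comes from the path that builds a column of $h$ boxes and then removes it. It consists of two runs of length $h$. The piece of height $m$ comes from the path that builds a column of $m$ boxes, and it is a single run. Within a run all positions are descents. Every piece is its own reversal.

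Consider a product of pieces with weakly decreasing heights. Two consecutive runs, of lengths $h\ge h'$, lift to an $\Or(h)$-path. By Lemma~\ref{lem:Om}(3) their tableau has at most $h$ rows, so it consists of two columns of lengths $h$ and $h'$.

By Theorem~\ref{thm:main}(3), any two consecutive runs in the tableau $Q$ of the product therefore rectify to two full columns. Transpose $Q$ and replace the entries of the $i$th run by $i$. We get a semistandard tableau whose reverse reading word is a lattice word, so its $i$th row contains only $i$'s. Thus the columns of $Q$ have the lengths of the runs.

The space of $\SO(m)$-invariants in $\mathbb S_\lambda(\mathbb C^m)$ has dimension one if all $m$ rows of $\lambda$ have the same parity, and it is zero otherwise~\cite{Oka}. Hence the closed tableaux whose $Q$ has a given shape form a single orbit, and this orbit contains a product of pieces with weakly decreasing heights.

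For pieces $A$ and $B$ we have $BA=(AB)^\rev$. So $AB$ and $BA$ have the same shape and lie in the same orbit. Since the moves are local, reordering a product of pieces does not change its orbit.

Let $\lambda^1$ and $\lambda^2$ be the shapes of $Q(T_1)$ and $Q(T_2)$. The orbit of $T_1T_2$ contains the product of the pieces belonging to $\lambda^1$ and $\lambda^2$. Thus $Q(T_1T_2)$ has shape $\lambda^1+\lambda^2$. By Theorem~\ref{thm:main}(3), its small entries form $Q(T_1)$ and its large entries rectify to $Q(T_2)$. The concatenation has the same properties. It is the only such tableau, because $s_{\lambda^1+\lambda^2}$ has coefficient one in $s_{\lambda^1}s_{\lambda^2}$.
\end{proof}

\subsection*{Questions}
We leave two questions open. The first is whether our $Q$ agrees with the tableau computed by Jagenteufel's algorithm. By Lemma~\ref{lem:rigid} it would suffice to show that her map commutes with the moves $d_i$, and her two conjectures would then follow for her own bijection.

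The second concerns $\LR_\lambda(\nu,\mu)$. Membership in this set is decided by the algorithm of Definition~\ref{def:bij}. We do not have a description by explicit inequalities, as is available for Kwon's tableaux in~\cite{Jag}.

\end{document}
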